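\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\alf}{\mathscr{A}}
\newcommand{\lang}{\mathcal{L}_{\X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\HU}{\widehat{\mathcal{U}}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\Alg}{\widetilde{\mathcal{A}}_R}
\newcommand{\hsig}{\widehat{\sigma}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\Lc}{\operatorname{Lc}}
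\newcommand{\dom}{\operatorname{dom}}
\newcommand{\vecspan}{\operatorname{span}}

\title[The conjugacy theorem for subshift algebras]{A short proof of the conjugacy theorem for algebras of one-sided subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boava, de Castro, Gon\c{c}alves and van Wyk characterised the conjugacies between Ott-Tomforde-Willis subshifts by means of Stone duals, groupoids and unital subshift algebras. We give an elementary proof of their theorem. The isomorphism of algebras induced by a conjugacy is written down on generators, so no groupoid model, partial action or uniqueness theorem is needed. The proof works over every non-zero commutative unital ring, and its converse direction does not assume that the diagonal is preserved.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Cuntz and Krieger \cite{CK}, non-commutative algebras have been a source of invariants for symbolic dynamical systems. For a one-sided subshift over a finite alphabet, Carlsen showed that the associated C*-algebra depends only on the conjugacy class \cite[Theorem~8.6]{Carlsen}. Brix and Carlsen then found the extra structure that determines the conjugacy class, first for shifts of finite type \cite{BC1} and later for all subshifts \cite[Theorem~4.4]{BC2}.

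Over an infinite alphabet a subshift $\X$ need not be locally compact, and Ott, Tomforde and Willis \cite{OTW} compactify it by adding certain finite words. Boava, de Castro, Gon\c{c}alves and van Wyk \cite{BCGW} attach to $\X$ a Boolean algebra $\U$, a groupoid over its Stone dual, and a unital algebra $\Alg(\X)$ over a commutative ring $R$. Their main result, \cite[Theorem~7.6]{BCGW}, uses each of these objects to decide whether a given homeomorphism of the compactifications is a conjugacy, provided that $R$ is indecomposable.

The proof in \cite{BCGW} reaches the algebras through the groupoid. It identifies $\Alg(\X)$ with a Leavitt labelled path algebra, in order to import a graded uniqueness theorem. It then identifies it with two partial skew group rings, and with the Steinberg algebras of a transformation groupoid and of a Deaconu-Renault groupoid. The C*-algebraic version \cite{BCGW2} also depends on the groupoid model, together with the conjugacy theorem for local homeomorphisms of Armstrong, Brix, Carlsen and Eilers \cite{ABCE}.

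The purpose of this paper is to prove the whole of \cite[Theorem~7.6]{BCGW} from the definitions and Stone duality. The algebra $\Alg(\X)$ has generators $p_A$, $s_a$ and $s_a^*$, indexed by sets $A\in\U$ and letters $a$. Given a conjugacy $h$, we show that the required isomorphism is
\[
p_A\longmapsto p_{h(A)},\qquad s_a\longmapsto p_{h(Z_a)}\sum_b s_b,\qquad s_a^*\longmapsto\Big(\sum_b s_b^*\Big)p_{h(Z_a)}.
\]
Here $Z_a$ is the cylinder of $a$, and $b$ runs over the finitely many letters with which a point of $h(Z_a)$ can begin. Two set identities (Lemma~\ref{l:sets}) show both that $h$ matches the Boolean algebras and that this assignment respects the relations. The same formula for $h^{-1}$ gives the inverse, so injectivity needs no uniqueness theorem. In the other direction, we compress the hypothesis by one cylinder projection and evaluate at one point. This uses neither the indecomposability of $R$ nor the preservation of the diagonal, and so Theorem~\ref{main} is slightly stronger than the original.

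The closest precedent for our method is the work of Carlsen and Silvestrov \cite{CS} on C*-algebras of subshifts over finite alphabets. They describe the diagonal as the smallest algebra containing the continuous functions and stable under the shift and a transfer operator. They also obtain each $s_a$ by cutting down the single extra generator of Exel's crossed product \cite{Exel}. Lemmas~\ref{l:smallest} and \ref{l:relations} are the algebraic counterparts of \cite[Lemma~7]{CS} and of identities in the proof of \cite[Theorem~8]{CS}. Our sums $\sum_b s_b$ are finite substitutes for that generator. Carlsen's proof of \cite[Theorem~8.6]{Carlsen}, by an isomorphism of C*-correspondences, also avoids groupoids. Lifting conjugacies to a cover goes back to Krieger; see \cite{BC2} for subshifts and \cite{BHL} for a general functorial construction in which, as here, the original space is dense in its cover. The objects and conditions in the theorem are those of \cite{BCGW}, where they are adapted from \cite{BC2}.

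The paper is arranged as follows. Section~\ref{s:prelim} introduces the spaces and the groupoid, Section~\ref{s:algebra} treats the algebra, and Section~\ref{s:conj} contains the theorem and its proof. In \cite{BCGW} the statement is written with $\Alg(\X)$ identified with a Steinberg algebra. We never use this identification, but Appendix~\ref{s:appendix} derives it, so that the two formulations can be compared without appeal to \cite{BCGW}.

\section{Preliminaries}\label{s:prelim}

This section fixes notation and collects the topological facts we need. We let $R$ be a commutative ring with $1\neq0$. For a compact space $T$, we write $\Lc(T,R)$ for the algebra of locally constant functions from $T$ to $R$.

\subsection{Subshifts}
Let $\alf$ be a non-empty set of letters, and let $\omega$ denote the empty word. A \emph{subshift} $\X\subseteq\alf^{\mathbb N}$ consists of the sequences that avoid a given set of forbidden words. The shift $\sigma\colon\X\to\X$ deletes the first letter, and the \emph{language} $\lang$ is the set of words occurring in $\X$. As is implicit in \cite{BCGW}, every letter is assumed to belong to $\lang$.

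For a word $\alpha$ and a set $A\subseteq\X$, put
\[
\alpha A=\{\alpha x:x\in A\}\cap\X,\qquad \alpha^{-1}A=\{x\in\X:\alpha x\in A\}.
\]
Both operations preserve unions, intersections and differences, and both can be performed one letter at a time. Define
\[
Z_\beta=\beta\X,\qquad F_\alpha=\alpha^{-1}\X,\qquad C(\alpha,\beta)=\beta F_\alpha=\{\beta x\in\X:\alpha x\in\X\}.
\]
These sets are empty if one of the words is outside $\lang$. For a letter $a$, we have $a(a^{-1}A)=A\cap Z_a$ and $a^{-1}(aA)=A\cap F_a$. Let $\U$ be the Boolean algebra generated by the sets $C(\alpha,\beta)$, one of which is $\X$.

\begin{lemma}\label{l:smallest}
Among the Boolean algebras of subsets of $\X$ that contain $\X$ and are closed under $A\mapsto aA$ and $A\mapsto a^{-1}A$ for all letters $a$, the smallest is $\U$.
\end{lemma}

\begin{proof}
Any such algebra contains $C(\alpha,\beta)=\beta(\alpha^{-1}\X)$. That $\U$ is closed under the two operations can be checked on generators, where
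\[
aC(\alpha,\beta)=C(\alpha,a\beta),\quad a^{-1}C(\alpha,\omega)=C(\alpha a,\omega),\quad a^{-1}C(\alpha,a\beta)=F_a\cap C(\alpha,\beta),
\]
and $a^{-1}C(\alpha,b\beta)=\emptyset$ for $b\neq a$.
\end{proof}

\subsection{Ott-Tomforde-Willis subshifts}
The \emph{OTW-subshift} $\Y=\X^{OTW}$ is obtained by adding to $\X$ every finite word $\alpha$ such that $\alpha a\in\lang$ for infinitely many letters $a$. If the empty word is added, it is denoted by $\vec0$. We set $\Y^+=\Y\setminus\{\vec0\}$. The shift $\sigma$ deletes the first letter of a point of $\Y^+$ and fixes $\vec0$.

Let $\CZ(\alpha)$ be the set of points of $\Y$ that begin with $\alpha$. For a finite set $M\subseteq\alf$, let $\CZ(M)=\bigcup_{a\in M}\CZ(a)$. The topology of $\Y$ is generated by the sets $\CZ(\alpha)\setminus\bigcup_{a\in M}\CZ(\alpha a)$ with $M$ finite.

The complement of $\CZ(\alpha)$ is the union of the open sets $\CZ(\gamma)\setminus\CZ(\gamma a)$ over the prefixes $\gamma a$ of $\alpha$. Hence the Boolean algebra generated by the $\CZ(\alpha)$ is a basis of clopen sets. It separates points, so $\Y$ is Hausdorff. Moreover, $\X$ is dense in $\Y$. Indeed, given a finite word $y\in\Y$ and a finite set $S$ of words, choose a letter $b$ such that $yb\in\lang$ is a prefix of no word of $S$. Then any $x\in Z_{yb}$ begins with the same words of $S$ as $y$ does.

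A \emph{conjugacy} of OTW-subshifts is a homeomorphism that preserves length and commutes with $\sigma$.

\begin{lemma}\label{l:criterion}
A homeomorphism $h\colon\Y_1\to\Y_2$ is a conjugacy if and only if $h(\Y_1^+)=\Y_2^+$ and $h\circ\sigma=\sigma\circ h$ on $\Y_1^+$.
\end{lemma}

\begin{proof}
Necessity is clear. If the conditions hold, then $h$ matches the empty sequences, when they exist, and so commutes with $\sigma$ everywhere. It preserves length because $|y|=\inf\{n:\sigma^n(y)\notin\Y^+\}$.
\end{proof}

\subsection{The Stone dual and its groupoid}
Let $\HU$ be the space of ultrafilters of $\U$. By Stone duality, it is compact and Hausdorff, the sets $O_A=\{\xi\in\HU:A\in\xi\}$ form a basis, and $A\mapsto O_A$ is an isomorphism of $\U$ onto the algebra of clopen sets. Identify $x\in\X$ with the ultrafilter $\{A\in\U:x\in A\}$. Then $O_A\cap\X=A$, so $\X$ is dense in $\HU$.

On the open set $\dom(\hsig)=\bigsqcup_{a\in\alf}O_{Z_a}$, define
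\[
\hsig(\xi)=\{B\in\U:aB\in\xi\}\qquad\text{for }\xi\in O_{Z_a}.
\]
This is the map of \cite[Section~6]{BCGW}, since $aB\in\xi$ exactly when $a^{-1}A\subseteq B$ for some $A\in\xi$. By Lemma~\ref{l:smallest}, $B\mapsto aB$ is an isomorphism from the members of $\U$ inside $F_a$ onto those inside $Z_a$. Thus $\hsig$ maps $O_{Z_a}$ homeomorphically onto $O_{F_a}$. It agrees with $\sigma$ on $\X$.

Distinct words of the same length have disjoint cylinders. Hence, for $\xi\in\HU$, the words $\alpha$ with $Z_\alpha\in\xi$ are the prefixes of a unique finite or infinite sequence $\pi(\xi)$. Note that $\pi(x)=x$ for $x\in\X$.

\begin{proposition}\label{p:pi}
The map $\pi$ is a continuous surjection of $\HU$ onto $\Y$. It satisfies $\pi^{-1}(\Y^+)=\dom(\hsig)$, and $\pi\circ\hsig=\sigma\circ\pi$ on this set. If $K\subseteq\Y$ is clopen, then $K\cap\X\in\U$ and $\pi^{-1}(K)=O_{K\cap\X}$.
\end{proposition}

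\begin{proof}
If $\pi(\xi)$ is infinite, its prefixes lie in $\lang$, so it avoids the forbidden words. If $\pi(\xi)=\alpha$ is finite, then $Z_\alpha=\bigcup_bZ_{\alpha b}$ belongs to $\xi$ while no $Z_{\alpha b}$ does, so infinitely many $Z_{\alpha b}$ are non-empty. In both cases $\pi(\xi)\in\Y$.

The equality $\pi^{-1}(\CZ(\alpha))=O_{Z_\alpha}$ shows that $\pi$ is continuous and that $\pi^{-1}(\Y^+)=\dom(\hsig)$. The image of $\pi$ is compact and contains the dense set $\X$, so it is $\Y$. For $\xi\in O_{Z_a}$, we have $Z_\alpha\in\hsig(\xi)$ if and only if $Z_{a\alpha}\in\xi$, which gives $\pi(\hsig(\xi))=\sigma(\pi(\xi))$. Finally, the clopen set $\pi^{-1}(K)$ equals some $O_A$, and intersecting with $\X$ gives $A=K\cap\X$.
\end{proof}

In particular $\Y$ is compact, so its clopen sets are Boolean combinations of the $\CZ(\alpha)$. An intersection of two sets $\CZ(\alpha)$ is one of them or is empty, so the functions $1_{\CZ(\alpha)}$ span $\Lc(\Y,R)$.

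The \emph{Deaconu-Renault groupoid} \cite{Renault} of the local homeomorphism $\hsig$ is
\[
\CG=\{(\xi,k-l,\eta):k,l\in\mathbb N,\ \xi\in\dom(\hsig^k),\ \eta\in\dom(\hsig^l),\ \hsig^k(\xi)=\hsig^l(\eta)\},
\]
with product $(\xi,m,\eta)(\eta,n,\zeta)=(\xi,m+n,\zeta)$. A basic open set is obtained by fixing $k$ and $l$ and confining $\xi$ and $\eta$ to open sets on which $\hsig^k$ and $\hsig^l$, respectively, are defined and injective. The units $(\xi,0,\xi)$ are identified with the points of $\HU$. We put $c(\xi,n,\eta)=n$ and
\[
\epsilon(\xi,n,\eta)=(\hsig(\xi),n,\hsig(\eta)),\qquad \dom(\epsilon)=\{(\xi,n,\eta)\in\CG:\xi,\eta\in\dom(\hsig)\}.
\]

\section{The unital subshift algebra}\label{s:algebra}

In this section we rewrite the defining relations of the algebra one letter at a time, and we identify its diagonal.

\begin{definition}[{\cite[Definition~3.3]{BCGW}}]\label{d:algebra}
The unital $R$-algebra $\Alg(\X)$ is presented by generators $p_A$ $(A\in\U)$ and $s_a,s_a^*$ $(a\in\alf)$, and by the relations
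\begin{enumerate}[(R1)]
\item $p_\X=1$, $p_\emptyset=0$, $p_{A\cap B}=p_Ap_B$ and $p_{A\cup B}=p_A+p_B-p_{A\cap B}$;
\item $s_as_a^*s_a=s_a$ and $s_a^*s_as_a^*=s_a^*$;
\item $s_\beta s_\alpha^*s_\alpha s_\beta^*=p_{C(\alpha,\beta)}$ for $\alpha,\beta\in\lang$.
\end{enumerate}
Here $s_{a_1\cdots a_n}=s_{a_1}\cdots s_{a_n}$ and $s_{a_1\cdots a_n}^*=s_{a_n}^*\cdots s_{a_1}^*$, empty products being $1$.
\end{definition}

The relations are homogeneous when $s_a$, $p_A$ and $s_a^*$ have degrees $1$, $0$ and $-1$, and this defines the $\mathbb Z$-grading of $\Alg(\X)$. The \emph{diagonal} is $\CD=\vecspan_R\{s_\alpha p_As_\alpha^*:\alpha\in\lang,\ A\in\U\}$.

\begin{lemma}\label{l:relations}
In the presence of \textup{(R1)} and \textup{(R2)}, relation \textup{(R3)} is equivalent to
\begin{equation}\label{e:cov}
s_ap_As_a^*=p_{aA},\qquad s_a^*p_As_a=p_{a^{-1}A}\qquad(a\in\alf,\ A\in\U).
\end{equation}
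Moreover, in $\Alg(\X)$ we have
\begin{equation}\label{e:move}
p_As_a=s_ap_{a^{-1}A},\qquad s_a^*p_A=p_{a^{-1}A}s_a^*,\qquad s_a^*p_As_b=0\ \text{ for }a\neq b.
\end{equation}
\end{lemma}

\begin{proof}
Iterating \eqref{e:cov} gives $s_\beta s_\alpha^*p_\X s_\alpha s_\beta^*=p_{\beta(\alpha^{-1}\X)}$, which is (R3).

Conversely, (R3) gives $s_as_a^*=p_{Z_a}$ and $s_a^*s_a=p_{F_a}$. By (R2),
\[
s_a=p_{Z_a}s_a=s_ap_{F_a},\qquad s_a^*=s_a^*p_{Z_a}=p_{F_a}s_a^*.
\]
Therefore $(s_ap_As_a^*)(s_ap_Bs_a^*)=s_ap_{A\cap B}s_a^*$ and $s_ap_{\X\setminus A}s_a^*=p_{Z_a}-s_ap_As_a^*$. So the sets $A$ satisfying the first identity in \eqref{e:cov} form a Boolean algebra. It contains each $A=C(\alpha,\beta)$: if $a\beta\in\lang$, apply (R3) to $(\alpha,\beta)$ and $(\alpha,a\beta)$; otherwise $A\cap F_a=\emptyset$ and both sides vanish. The second identity follows from the first, since
\[
s_a^*p_As_a=s_a^*p_{A\cap Z_a}s_a=s_a^*\big(s_ap_{a^{-1}A}s_a^*\big)s_a=p_{a^{-1}A}.
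\]
As $s_as_a^*$ commutes with $p_A$, we get $p_As_a=s_a(s_a^*p_As_a)$ and $s_a^*p_A=(s_a^*p_As_a)s_a^*$. Together with $s_a^*p_As_b=s_a^*p_{Z_a\cap A\cap Z_b}s_b$, this proves \eqref{e:move}.
\end{proof}

By \eqref{e:cov}, $\CD$ is just the span of the $p_A$. For $f\in\Lc(\Y,R)$ and $a\in\alf$, let $f_a$ be the function equal to $f\circ\sigma$ on $\CZ(a)$ and to $0$ elsewhere.

\begin{proposition}\label{p:diagonal}
There is an isomorphism $\Lc(\HU,R)\to\CD$ with $1_{O_A}\mapsto p_A$. Using it as an identification, for $f\in\Lc(\Y,R)$ we have $f_a\in\Lc(\Y,R)$ and
\begin{equation}\label{e:fa}
s_a(f\circ\pi)s_a^*=f_a\circ\pi.
\end{equation}
\end{proposition}

\begin{proof}
Every function in $\Lc(\HU,R)$ is $\sum_ir_i1_{O_{A_i}}$ for a finite partition of $\X$ into non-empty sets $A_i\in\U$. By (R1), the element $\sum_ir_ip_{A_i}$ is unchanged when the partition is refined. This yields a surjective homomorphism onto $\CD$.

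For injectivity, let the generators act on the free $R$-module with basis $\X$, as in the representation on $\ell^2(\X)$ used in \cite{BCGW2}. Namely, $p_A$ fixes the points of $A$, $s_a$ sends $x\in F_a$ to $ax$, $s_a^*$ sends $ax\in Z_a$ to $x$, and each of them kills the remaining basis vectors. Relations (R1), (R2) and \eqref{e:cov} hold. Since $\sum_ir_ip_{A_i}$ multiplies the points of $A_i$ by $r_i$, it is zero only if every $r_i$ is zero.

By linearity, it suffices to prove the last assertion for $f=1_{\CZ(\alpha)}$. Then $f_a=1_{\CZ(a\alpha)}$, and \eqref{e:fa} reads $s_ap_{Z_\alpha}s_a^*=p_{Z_{a\alpha}}$, a case of \eqref{e:cov}.
\end{proof}

For a finite set $M\subseteq\alf$ and $u\in\Alg(\X)$, put
\[
t_M=\sum_{a\in M}s_a,\qquad t_M^*=\sum_{a\in M}s_a^*,\qquad e_M=\sum_{a\in M}s_as_a^*,\qquad \tau_M(u)=\sum_{a,b\in M}s_aus_b^*.
\]
Thus $\tau_M(u)=t_Mut_M^*$ and $e_M=1_{\CZ(M)}\circ\pi$. Since the $Z_a$ are disjoint,
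\begin{equation}\label{e:cut}
p_{Z_a}t_M=s_a,\qquad t_M^*p_{Z_a}=s_a^*\qquad(a\in M).
\end{equation}

\section{Conjugacy of OTW-subshifts}\label{s:conj}

Let $\X_1$ and $\X_2$ be subshifts over $\alf_1$ and $\alf_2$, and label the associated objects with the same subscripts. We first build the isomorphism induced by a conjugacy, and then prove the theorem.

A conjugacy $h\colon\Y_1\to\Y_2$ restricts to a bijection $\X_1\to\X_2$. For finite sets $M\subseteq\alf_1$ and $N\subseteq\alf_2$, we say that $N$ \emph{covers} $M$ if $h(\CZ(M))\subseteq\CZ(N)$. Every finite $M$ has a cover, because $h(\CZ(M))$ is a compact subset of $\Y_2^+=\bigcup_b\CZ(b)$. For $a\in\alf_1$, put
\[
H_a=h(Z_a)=h(\CZ(a))\cap\X_2.
\]
This set belongs to $\U_2$ by Proposition~\ref{p:pi}.

\begin{lemma}\label{l:sets}
Let $h$ be a conjugacy and let $N$ cover $\{a\}$. The sets $b^{-1}H_a$, for $b\in N$, are pairwise disjoint, and every $A\subseteq\X_1$ satisfies
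\begin{equation}\label{e:sets}
h(aA)=\bigsqcup_{b\in N}\big(H_a\cap b\,h(A)\big),\qquad h(a^{-1}A)=\bigsqcup_{b\in N}b^{-1}\big(H_a\cap h(A)\big).
\end{equation}
Consequently, $A\mapsto h(A)$ is an isomorphism of $\U_1$ onto $\U_2$.
\end{lemma}

\begin{proof}
The shift is injective on $Z_a$, hence on $H_a$, and this is the asserted disjointness. Applying $h$ to $aA=Z_a\cap\sigma^{-1}(A)$ and $a^{-1}A=\sigma(Z_a\cap A)$ gives
\[
h(aA)=H_a\cap\sigma^{-1}(h(A)),\qquad h(a^{-1}A)=\sigma(H_a\cap h(A)).
\]
Sorting the points of $H_a$ by their first letter yields \eqref{e:sets}.

By \eqref{e:sets} and Lemma~\ref{l:smallest} for $\X_2$, the Boolean algebra $\{A\subseteq\X_1:h(A)\in\U_2\}$ is closed under $A\mapsto aA$ and $A\mapsto a^{-1}A$ for every $a$. By Lemma~\ref{l:smallest} for $\X_1$, it contains $\U_1$. The same argument applies to $h^{-1}$.
\end{proof}

\begin{proposition}\label{p:psi}
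Let $h$ be a conjugacy. There is a graded isomorphism $\Psi\colon\Alg(\X_1)\to\Alg(\X_2)$ such that $\Psi(p_A)=p_{h(A)}$ for all $A\in\U_1$ and, whenever $N$ covers $M$,
\begin{equation}\label{e:t}
\Psi(t_M)=\Psi(e_M)t_N,\qquad \Psi(t_M^*)=t_N^*\Psi(e_M).
\end{equation}
\end{proposition}

\begin{proof}
For $A\in\U_1$ and $a\in\alf_1$, choose $N$ covering $\{a\}$ and set
\[
P_A=p_{h(A)},\qquad S_a=p_{H_a}t_N,\qquad S_a^*=t_N^*p_{H_a}.
\]
The choice of $N$ is immaterial, since $p_{H_a}s_b=0=s_b^*p_{H_a}$ when $H_a\cap Z_b=\emptyset$. The $P_A$ satisfy (R1) by Lemma~\ref{l:sets}. Next,
\begin{align*}
S_aP_AS_a^*&=\sum_{b,d\in N}p_{H_a}s_bp_{h(A)}s_d^*p_{H_a}=\sum_{b\in N}p_{H_a\cap\, b\,h(A)}=P_{aA},\\
S_a^*P_AS_a&=\sum_{b,d\in N}s_b^*p_{H_a\cap h(A)}s_d=\sum_{b\in N}p_{b^{-1}(H_a\cap h(A))}=P_{a^{-1}A}.
\end{align*}
In both lines the terms with $b=d$ are computed by \eqref{e:cov} and summed by \eqref{e:sets}. The terms with $b\neq d$ vanish by \eqref{e:move}. In the second line this is immediate. In the first line such a term equals $s_bp_{b^{-1}H_a}\,p_{h(A)}\,p_{d^{-1}H_a}s_d^*$, and $b^{-1}H_a\cap d^{-1}H_a=\emptyset$.

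Taking $A=\X_1$ gives $S_aS_a^*=p_{H_a}$, from which (R2) follows. By Lemma~\ref{l:relations}, there is a unital homomorphism $\Psi$ sending $p_A,s_a,s_a^*$ to $P_A,S_a,S_a^*$. It is graded because it preserves the degrees of the generators. If $N$ covers $M$, it covers each $\{a\}\subseteq M$, and summing over $a\in M$ gives \eqref{e:t}.

Let $\Psi'$ be the homomorphism built in the same way from $h^{-1}$. Then $\Psi'\Psi$ fixes every $p_A$. Given $a$, let $N$ cover $\{a\}$, and let $M\ni a$ cover $N$ with respect to $h^{-1}$. Using \eqref{e:t} for $\Psi'$, then $p_{H_a}e_N=p_{H_a}$, and then \eqref{e:cut}, we get
\[
\Psi'\Psi(s_a)=\Psi'(p_{H_a}t_N)=\Psi'(p_{H_a}e_N)t_M=p_{Z_a}t_M=s_a.
\]
Likewise $\Psi'\Psi(s_a^*)=t_M^*p_{Z_a}=s_a^*$. So $\Psi'\Psi$ is the identity, and by symmetry so is $\Psi\Psi'$.
\end{proof}

We now state the conditions that appear in the theorem. Let $h\colon\Y_1\to\Y_2$ be any homeomorphism. An isomorphism of topological groupoids $\Phi\colon\CG_1\to\CG_2$ is \emph{compatible with $h$} if its restriction $\Phi^{(0)}$ to the units satisfies $\pi_2\circ\Phi^{(0)}=h\circ\pi_1$, if $\Phi(\dom(\epsilon_1))=\dom(\epsilon_2)$, and if $\epsilon_2\circ\Phi=\Phi\circ\epsilon_1$ on $\dom(\epsilon_1)$.

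An isomorphism of $R$-algebras $\Psi\colon\Alg(\X_1)\to\Alg(\X_2)$ is \emph{compatible with $h$} if the following hold.
\begin{enumerate}[(C1)]
\item $\Psi(f\circ\pi_1)=f\circ h^{-1}\circ\pi_2$ for $f\in\Lc(\Y_1,R)$.
\item To each finite $M\subseteq\alf_1$ there corresponds a finite $N\subseteq\alf_2$ with $\Psi(e_M)e_N=\Psi(e_M)$ and
\[
\Psi(\tau_M(u))=\Psi(e_M)\tau_N(\Psi(u))\Psi(e_M)\qquad(u\in\Alg(\X_1)).
\]
\item To each finite $N'\subseteq\alf_2$ there corresponds a finite $M'\subseteq\alf_1$ with $\Psi^{-1}(e_{N'})e_{M'}=\Psi^{-1}(e_{N'})$.
\end{enumerate}
We call $\Psi$ \emph{diagonal-preserving} if $\Psi(\CD_1)=\CD_2$. For indecomposable $R$, the equivalence of (i)--(vi) below is \cite[Theorem~7.6]{BCGW}.

\begin{theorem}\label{main}
Let $R$ be a non-zero commutative unital ring. For a homeomorphism $h\colon\Y_1\to\Y_2$ of OTW-subshifts over arbitrary alphabets, the following statements are equivalent.
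\begin{enumerate}[\upshape(i)]
\item $h$ is a conjugacy.
\item Some homeomorphism $\hh\colon\HU_1\to\HU_2$ satisfies $\pi_2\circ\hh=h\circ\pi_1$, maps $\dom(\hsig_1)$ onto $\dom(\hsig_2)$, and satisfies $\hsig_2\circ\hh=\hh\circ\hsig_1$ on $\dom(\hsig_1)$.
\item Some isomorphism $\Phi\colon\CG_1\to\CG_2$ with $c_2\circ\Phi=c_1$ is compatible with $h$.
\item Some isomorphism $\Phi\colon\CG_1\to\CG_2$ is compatible with $h$.
\item Some graded diagonal-preserving isomorphism $\Alg(\X_1)\to\Alg(\X_2)$ is compatible with $h$.
\item Some diagonal-preserving isomorphism $\Alg(\X_1)\to\Alg(\X_2)$ is compatible with $h$.
\item Some isomorphism $\Alg(\X_1)\to\Alg(\X_2)$ is compatible with $h$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (iii)$\Rightarrow$(iv) and (v)$\Rightarrow$(vi)$\Rightarrow$(vii) are trivial.

(i)$\Rightarrow$(ii) By Lemma~\ref{l:sets}, $\hh(\xi)=\{h(A):A\in\xi\}$ defines a homeomorphism, and it agrees with $h$ on $\X_1$. The continuous maps $\pi_2\circ\hh$ and $h\circ\pi_1$ agree on the dense set $\X_1$, so they are equal. Since $\dom(\hsig_i)=\pi_i^{-1}(\Y_i^+)$, it follows that $\hh$ matches the two domains. The maps $\hsig_2\circ\hh$ and $\hh\circ\hsig_1$ are then continuous on $\dom(\hsig_1)$ and agree on $\X_1$, so they too are equal.

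(ii)$\Rightarrow$(iii) The groupoid, its topology and the maps $c$ and $\epsilon$ are defined from the pair $(\HU,\hsig)$ alone. Hence $\Phi(\xi,n,\eta)=(\hh(\xi),n,\hh(\eta))$ has the required properties.

(iv)$\Rightarrow$(i) The units in $\dom(\epsilon_i)$ are the points of $\dom(\hsig_i)$, and $\epsilon_i$ acts on them as $\hsig_i$. So $\hh=\Phi^{(0)}$ is as in (ii). By Proposition~\ref{p:pi}, $\pi_i$ maps $\dom(\hsig_i)$ onto $\Y_i^+$. Therefore $h(\Y_1^+)=\Y_2^+$ and, on $\dom(\hsig_1)$,
\[
h\sigma\pi_1=h\pi_1\hsig_1=\pi_2\hh\hsig_1=\pi_2\hsig_2\hh=\sigma\pi_2\hh=\sigma h\pi_1.
\]
Now apply Lemma~\ref{l:criterion}.

(i)$\Rightarrow$(v) The graded isomorphism $\Psi$ of Proposition~\ref{p:psi} maps $\CD_1$ onto $\CD_2$. For clopen $K\subseteq\Y_1$, it sends $1_K\circ\pi_1=p_{K\cap\X_1}$ to $p_{h(K)\cap\X_2}=1_{h(K)}\circ\pi_2$, and (C1) follows by linearity. If $N$ covers $M$, then $\Psi(e_M)e_N=\Psi(e_M)$ and, by \eqref{e:t},
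\[
\Psi(\tau_M(u))=\Psi(t_M)\Psi(u)\Psi(t_M^*)=\Psi(e_M)\,t_N\Psi(u)t_N^*\,\Psi(e_M).
\]
This is (C2). For (C3), let $M'$ cover $N'$ with respect to $h^{-1}$.

(vii)$\Rightarrow$(i) Let $\Psi$ be compatible with $h$. By Propositions~\ref{p:pi} and \ref{p:diagonal}, $f\mapsto f\circ\pi_i$ embeds $\Lc(\Y_i,R)$ in $\CD_i$. By (C1),
\[
\Psi(e_M)=1_{h(\CZ(M))}\circ\pi_2,\qquad \Psi^{-1}(e_{N'})=1_{h^{-1}(\CZ(N'))}\circ\pi_1.
\]
So (C2) and (C3) give $h(\CZ(M))\subseteq\CZ(N)$ and $h^{-1}(\CZ(N'))\subseteq\CZ(M')$. As $M$ and $N'$ are arbitrary, $h(\Y_1^+)=\Y_2^+$.

Let $y\in\CZ(a)$, let $N$ correspond to $M=\{a\}$ in (C2), and let $b\in N$ be the first letter of $h(y)$. Take $f\in\Lc(\Y_1,R)$ and put $g=f\circ h^{-1}$. For $u=f\circ\pi_1$, condition (C2) becomes, by (C1) and \eqref{e:fa},
\[
f_a\circ h^{-1}\circ\pi_2=\Psi(e_{\{a\}})\,t_N(g\circ\pi_2)t_N^*\,\Psi(e_{\{a\}}).
\]
Multiply on the left and on the right by $p_{Z_b}$, which commutes with $\Psi(e_{\{a\}})\in\CD_2$. By \eqref{e:cut} and \eqref{e:fa}, we obtain
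\[
1_{\CZ(b)}\cdot(f_a\circ h^{-1})=1_{h(\CZ(a))}\cdot g_b\qquad\text{in }\Lc(\Y_2,R).
\]
At the point $h(y)$ this says $f(\sigma(y))=f(h^{-1}\sigma h(y))$. Since $\Lc(\Y_1,R)$ separates points, $h\sigma(y)=\sigma h(y)$. Lemma~\ref{l:criterion} finishes the proof.
\end{proof}

\begin{remark}
In \cite{BCGW}, the preservation of the diagonal and the indecomposability of $R$ serve to recover $\hh$ from $\Psi$. We can omit both because the last implication only tests $\Psi$ on functions on $\Y_1$, where (C1) already prescribes it.
\end{remark}

\appendix
\section{The Steinberg algebra picture}\label{s:appendix}

Nothing above depends on this appendix. It shows that the grading, the diagonal and the elements $f\circ\pi$ in Theorem~\ref{main} are those of the Steinberg algebra, as they are taken to be in \cite{BCGW}. The result is \cite[Theorem~6.5]{BCGW}. The decomposition by reduced pairs in the proof is the one behind the partial actions of the free group in \cite{DE,BCGW}.

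The groupoid $\CG$ is Hausdorff and \'etale \cite{Renault}. Its Steinberg algebra $\mathcal A_R(\CG)$ consists of the compactly supported locally constant functions $\CG\to R$ under convolution, and $1_B*1_{B'}=1_{BB'}$ for compact open bisections $B$ and $B'$ \cite{Steinberg}. It is graded by $c$.

The domain of $\hsig^k$ is the disjoint union of the $O_{Z_\alpha}$ with $|\alpha|=k$, and $\hsig^k$ maps $O_{Z_\alpha}$ homeomorphically onto $O_{F_\alpha}$. Write $\zeta\mapsto\alpha\zeta$ for the inverse. Then
\[
\CG_{\alpha,\beta}=\{(\alpha\zeta,|\alpha|-|\beta|,\beta\zeta):\zeta\in O_{F_\alpha\cap F_\beta}\}
\]
is a compact open bisection, parametrised homeomorphically by $\zeta$.

\begin{proposition}
There is a graded isomorphism $\rho\colon\Alg(\X)\to\mathcal A_R(\CG)$ that sends $p_A$, $s_a$ and $s_a^*$ to the characteristic functions of $O_A$, $\CG_{a,\omega}$ and $\CG_{\omega,a}$.
\end{proposition}

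\begin{proof}
The bisections $\CG_{a,\omega}$ and $\CG_{\omega,a}$ are mutually inverse, with $\CG_{a,\omega}O_A\CG_{\omega,a}=O_{aA}$ and $\CG_{\omega,a}O_A\CG_{a,\omega}=O_{a^{-1}A}$. So the graded homomorphism $\rho$ exists by Lemma~\ref{l:relations}. For $f\in\Lc(O_{F_\alpha\cap F_\beta},R)\subseteq\CD$, the function $\rho(s_\alpha fs_\beta^*)$ is supported on $\CG_{\alpha,\beta}$ and has value $f(\zeta)$ at the parameter $\zeta$. Thus $\rho$ maps the module $E_{\alpha,\beta}$ of these elements $s_\alpha fs_\beta^*$ bijectively onto $\Lc(\CG_{\alpha,\beta},R)$.

Call $(\alpha,\beta)$ \emph{reduced} unless the two words end in the same letter. Given $(\xi,n,\eta)\in\CG$, take the least $(k,l)$ with $k-l=n$ and $\hsig^k(\xi)=\hsig^l(\eta)$. This determines a pair $(\alpha,\beta)$ with $(\xi,n,\eta)\in\CG_{\alpha,\beta}$. The pair is reduced by minimality, and any other pair with this property has the form $(\alpha\gamma,\beta\gamma)$. Hence $\mathcal A_R(\CG)$ is the direct sum of the modules $\Lc(\CG_{\alpha,\beta},R)$ over reduced pairs.

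It remains to see that the corresponding $E_{\alpha,\beta}$ span $\Alg(\X)$. By Lemma~\ref{l:relations}, the span of the elements $s_\alpha p_As_\beta^*$ contains $1$ and is stable under left multiplication by the generators, so it is the whole algebra. A common last letter is removed by $s_{\alpha a}p_As_{\beta a}^*=s_\alpha p_{aA}s_\beta^*$. Finally, \eqref{e:move} gives $s_\alpha=s_\alpha p_{F_\alpha}$ and $s_\beta^*=p_{F_\beta}s_\beta^*$, so $A$ may be replaced by $A\cap F_\alpha\cap F_\beta$.
\end{proof}

\end{document}
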